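# Load-aware coverage in Poisson cellular networks: one identity, used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon, Ganti and Andrews expressed the coverage probability of a partially loaded $K$-tier Poisson network as a series with gamma and hypergeometric coefficients. We give a short, self-contained proof. The Mecke equation and one substitution give an identity for the stations' shares of the total received power. Applied to the fact that the shares sum to one, it gives the gamma coefficients. Applied to the event that a share exceeds its threshold, it gives the hypergeometric ones. The proof uses no Laplace transform of the interference, no property of Rayleigh fading, and no earlier coverage formula.

## 1. The theorem

The model is that of [1]. Fix $\alpha>2$ and put $\delta=2/\alpha\in(0,1)$. For $i=1,\dots,K$, the base stations of tier $i$ form independent homogeneous Poisson processes in $\mathbb R^2$ with densities $\lambda_i>0$. A user at the origin receives from a tier-$i$ station $x$ the power
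$$S_x=P_i\,h_x\,\|x\|^{-\alpha},$$
where $P_i>0$ and the $h_x$ are independent fading marks. In [1] these marks are $\mathrm{Exp}(1)$ (Rayleigh fading). We only assume that in tier $i$ they are copies of a positive random variable $h_i$ with $\mathbb E h_i^\delta<\infty$.

Each tier-$i$ station is independently *active* with probability $p_i$ and *idle* otherwise, and the $p_i$ are not all zero. Write $\Psi_i$ and $\Delta_i$ for the active and idle stations of tier $i$. These are independent Poisson processes. Put
$$\Psi=\bigcup_i\Psi_i,\qquad I=\sum_{x\in\Psi}S_x,\qquad M(\mathcal A)=\sup_{x\in\mathcal A}S_x,\qquad M(\emptyset)=0 .$$

Tier $i$ has a signal-to-interference ratio (SIR) threshold $\beta_i$. The user may access the tiers in a set $\mathcal B\subseteq\{1,\dots,K\}$, and *open access* means that $\mathcal B$ contains every tier. The coverage probability $P_c$ is defined [1, Definition 1] by
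$$1-P_c=\mathbb P\Big(M(\Psi_i)<\beta_i\big(I-M(\Psi)\big)\ \text{ and }\ M(\Delta_i)<\beta_i I\ \text{ for all } i\in\mathcal B\Big).\tag{1}$$

Set
$$c_i=\pi\lambda_iP_i^\delta\,\mathbb E h_i^\delta,\qquad 
\eta=\Gamma(1-\delta)\sum_{i=1}^K p_ic_i,\qquad 
A=\sum_{i\in\mathcal B}(1-p_i)c_i\beta_i^{-\delta}.$$
For integers $m\ge0$, with the convention $0^0=1$, set
$$D_m=\sum_{i\in\mathcal B}\frac{p_ic_i\beta_i^{-\delta}}{(1+\beta_i)^{m\delta}}\;{}_2F_1\Big(1,m\delta;\,1+(m+1)\delta;\,\frac1{1+\beta_i}\Big),$$
$$g(m)=\Big(-\frac A\eta\Big)^m\left\{\frac1{\Gamma(1+m\delta)}-\frac{D_m}{\eta\,\Gamma(1+(m+1)\delta)}\right\}.$$

**Theorem.** *If $\beta_i\ge1$ for all $i\in\mathcal B$, then*
$$P_c=1-\sum_{m=0}^\infty g(m),$$
*and the series converges absolutely.*

**This contains the main theorem of [1].** For Rayleigh fading, $\mathbb Eh_i^\delta=\Gamma(1+\delta)$. The constant $C(\alpha)=(2\pi^2/\alpha)\csc(2\pi/\alpha)$ of [1] equals $\pi\Gamma(1+\delta)\Gamma(1-\delta)$ by the reflection formula. So under open access our $A$ and $\eta$ are those of [1], and $D_m=\pi\Gamma(1+\delta)B$ with $B$ as in [1]. Hence $g(m)$ is also the same. The hypergeometric factor equals $1$ at $m=0$, and separating that term gives
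$$P_c=\frac{\pi}{C(\alpha)}\,\frac{\sum_{i\in\mathcal B}p_i\lambda_iP_i^{2/\alpha}\beta_i^{-2/\alpha}}{\sum_{i=1}^Kp_i\lambda_iP_i^{2/\alpha}}-\sum_{m=1}^\infty g(m).$$
This is Theorem 1 of [1] for open access, and Theorem 2 of [1] for general $\mathcal B$.

## 2. Previous work and what is new

**The known proof.** The only published proof I know is that of Dhillon, Ganti and Andrews [1]. It conditions on the active stations, expands an exponential, and must then compute truncated negative moments of $I$.

For the zeroth moment it quotes the fully loaded coverage formula of Dhillon, Ganti, Baccelli and Andrews [2]. For the others (Lemma 2 and the appendix of [1]) it:

1. writes $I^{-m\delta}$ as an integral over a Laplace variable;
2. integrates out the exponential fading of the serving link;
3. inserts the Laplace transform of $I$, also quoted from [2];
4. applies the Campbell–Mecke theorem;
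5. evaluates the resulting integral over $(0,\infty)\times\mathbb R^2$ by successive substitutions.

**Later tools.** For fully loaded networks, arbitrary fading and thresholds are treated by Błaszczyszyn and Keeler [3] and by Madhusudhanan et al. [4]. That fading enters only through $\mathbb Eh_i^\delta$ is the known *propagation invariance*; see [3, Lemma 1] and the history given there.

Keeler and Błaszczyszyn [5] identified the normalized received powers as a Poisson–Dirichlet process. This suggests another route to the moments, which I have not seen written out for this theorem. One would combine the Poisson–Dirichlet change of measure [6, 7], the first correlation function of that process [8, Theorem 2.1], and the negative moments of a stable law. Those results contain the computation that has to be done, and we use none of them.

**What is new.** The contribution is a proof in which the single identity (4) below replaces the Laplace transform, the formula from [2], and the appendix of [1]. The distribution of $I$ is never determined. Its negative moments enter (4) as unknowns, and (4) itself forces their values. The fully loaded formula comes out as the term $m=0$. The same argument covers general fading, closed access and the endpoint $\beta_i=1$.

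**What is borrowed.** The conditioning in Step 1 and the expansion in Step 5 follow [1]. The use of the fact that at most one active station can cover the user follows [2]. Identity (4) is a Palm calculation of the kind used for size-biased sampling by Perman, Pitman and Yor [6]. Step 3 is a moment version of the classical integral equation for the density of a Poisson sum; see Pitman [9, Section 3]. The values it produces are the classical Mittag-Leffler moments.

## 3. Proof

Apart from independent marking and thinning, the only theorem about Poisson processes that we use is the **Mecke equation** [10, Chapter 4]. For a Poisson process $\Pi$ with $\sigma$-finite mean measure $\nu$ and measurable $G\ge0$,
$$\mathbb E\sum_{x\in\Pi}G(x,\Pi\setminus\{x\})=\int\mathbb E\,G(x,\Pi)\,\nu(dx).$$

### Step 1. Reduction to the active stations

A tier-$i$ station with fading $h$ has power at least $t$ exactly when it lies in the disc of area $\pi(P_ih/t)^\delta$ centred at the origin. Averaging over $h$ gives
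$$\mathbb E\,\#\{x\text{ in tier }i:\ S_x\ge t\}=c_it^{-\delta}.\tag{2}$$
So the powers in $\Psi_i$ have mean density $p_ic_i\,\delta t^{-\delta-1}$ on $(0,\infty)$.

Almost surely $\Psi$ is infinite and only finitely many powers exceed any given positive level. The sum of the active powers below $1$ has finite mean, because $\delta<1$. Hence the suprema over nonempty sets in (1) are attained, and $0<I<\infty$. Put
$$Y=I^{-\delta},\qquad V_x=1-\frac{S_x}{I}\quad(x\in\Psi),\qquad z_i=\frac1{1+\beta_i},$$
$$N=\sum_{i\in\mathcal B}\sum_{x\in\Psi_i}\mathbf 1\{V_x\le z_i\}.$$
The condition $V_x\le z_i$ says that $S_x\ge\beta_i(I-S_x)$.

For a strongest active station, this test coincides with the test $S_x\ge\beta_i(I-M(\Psi))$ underlying (1). Every other active station fails both tests, since it has $S_x<I-M(\Psi)\le I-S_x$ and $\beta_i\ge1$. Therefore $N\in\{0,1\}$, and the conditions on the $\Psi_i$ in (1) hold exactly when $N=0$.

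Given the active stations and their marks, (2) shows that the number of accessible idle stations with $S_x\ge\beta_iI$ is Poisson with mean $AY$. Thus
$$1-P_c=\mathbb E\big[(1-N)\,e^{-AY}\big].\tag{3}$$

### Step 2. The identity

Let $\mu_m=\mathbb E\,Y^m\in(0,\infty]$. We claim that for every integer $m\ge0$, every tier $i$ and every measurable $f\ge0$,
$$\boxed{\ \mathbb E\Big[Y^m\sum_{x\in\Psi_i}f(V_x)\Big]=p_ic_i\,\delta\,\mu_{m+1}\int_0^1f(v)\,v^{(m+1)\delta-1}(1-v)^{-\delta-1}\,dv.\ }\tag{4}$$

Adding an active station of power $t$ changes $I$ to $I+t$. So the Mecke equation, applied to $\Psi$ marked by tier and fading, turns the left side into
$$\mathbb E\int_0^\infty(I+t)^{-m\delta}\,f\Big(\frac I{I+t}\Big)\,p_ic_i\,\delta\,t^{-\delta-1}\,dt .$$
Substitute $v=I/(I+t)$, that is, $t=I(1-v)/v$. Then
$$(I+t)^{-m\delta}=Y^mv^{m\delta},\qquad t^{-\delta-1}\,|dt|=Y\,v^{\delta-1}(1-v)^{-\delta-1}\,dv .$$
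The only random factor left is $Y^{m+1}$, which proves (4). All integrands are nonnegative, so no finiteness assumption is needed.

### Step 3. First use: the shares sum to one

Take $f(v)=1-v$ in (4) and sum over all $K$ tiers. Since $\sum_{x\in\Psi}(1-V_x)=\sum_{x\in\Psi}S_x/I=1$, the left side becomes $\mu_m$. The integral is Euler's beta integral, so
$$\mu_m=\Big(\sum_{i=1}^Kp_ic_i\Big)\,\delta\,\mu_{m+1}\,\frac{\Gamma((m+1)\delta)\,\Gamma(1-\delta)}{\Gamma(1+m\delta)}
=\frac{\eta\,\Gamma(1+(m+1)\delta)}{(m+1)\,\Gamma(1+m\delta)}\;\mu_{m+1}.$$
Since $\mu_0=1$, induction shows that every $\mu_m$ is finite and
$$\mu_m=\frac{m!}{\eta^m\,\Gamma(1+m\delta)}.\tag{5}$$

### Step 4. Second use: a share exceeds its threshold

Take $f(v)=\mathbf 1\{v\le z_i\}$ in (4). The integral is now an incomplete beta integral. Its standard hypergeometric form [11, Eq. 8.17.8] is
$$\int_0^zv^{s-1}(1-v)^{-\delta-1}\,dv=\frac{z^s(1-z)^{-\delta}}{s}\;{}_2F_1(1,s-\delta;\,s+1;\,z)\qquad(s\ge\delta,\ 0<z<1).\tag{6}$$
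A direct verification follows the proof.

With $s=(m+1)\delta$ we have $z_i^s(1-z_i)^{-\delta}=\beta_i^{-\delta}(1+\beta_i)^{-m\delta}$. Summing over $i\in\mathcal B$ and using (5),
$$\mathbb E[Y^mN]=\frac{\mu_{m+1}}{m+1}\,D_m=\frac{m!\,D_m}{\eta^{m+1}\,\Gamma(1+(m+1)\delta)}.\tag{7}$$

### Step 5. Summation

By (5),
$$\mathbb E\,e^{AY}=\sum_{m\ge0}\frac{(A/\eta)^m}{\Gamma(1+m\delta)},$$
which is finite because $\Gamma(1+m\delta)^{1/m}\to\infty$. Since $0\le1-N\le1$, we may expand the exponential in (3) and take expectations term by term, and the resulting series converges absolutely. By (5) and (7),
$$1-P_c=\sum_{m=0}^\infty\frac{(-A)^m}{m!}\big(\mu_m-\mathbb E[Y^mN]\big)=\sum_{m=0}^\infty g(m).\qquad\blacksquare$$

*Verification of (6).* By definition, ${}_2F_1(1,s-\delta;s+1;z)=\sum_{n\ge0}k_nz^n$, where $k_0=1$ and $(s+n+1)k_{n+1}=(s+n-\delta)k_n$. In particular $0\le k_n\le1$, so we may differentiate term by term on $(0,1)$:
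$$\frac d{dz}\sum_{n\ge0}k_n\frac{z^{s+n}}{(1-z)^{\delta}}
=(1-z)^{-\delta-1}\sum_{n\ge0}k_n\big[(s+n)z^{s+n-1}-(s+n-\delta)z^{s+n}\big].$$
The last sum telescopes to $sz^{s-1}$. So the two sides of (6) have the same derivative, and both tend to $0$ as $z\downarrow0$.

## 4. Two by-products

Neither of the following is needed for the theorem.

**Truncation bounds.** For $u\ge0$, the Taylor polynomials of $e^{-u}$ of odd degree lie below it and those of even degree lie above it. Inserting them in (3) gives, for $n\ge1$,
$$1-\sum_{m=0}^{2n}g(m)\le P_c\le1-\sum_{m=0}^{2n-1}g(m).$$
These are the bounds of [1, Lemma 4], now for general fading and any $\mathcal B$.

**Association with the strongest station.** Definition (1), to which the theorem of [1] refers, asks whether *some* accessible station meets its threshold. The prose of [1] describes the user as connecting to the *strongest* station. When idle stations are present, these are different events.

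For example, let all thresholds be $2$. Suppose one active station has power $3$, the other active stations total $1$, and the strongest idle station has power $4$. The active station has SIR $3$ and covers the user. The strongest station has SIR $1$ and does not.

Formula (5) also settles this second reading. Assume open access, all $\beta_i\ge1$, and $b=\sum_i(1-p_i)c_i>0$. Let $P_c^*$ be the probability that the strongest station meets its threshold.

Add a tier-$i$ station of power $t$, active or idle. It meets its threshold exactly when $t\ge\beta_iI$, where $I$ is the total power of the other active stations. In that case it is stronger than each of them. By (2), it is also stronger than every other idle station with probability $e^{-bt^{-\delta}}$, independently of $I$. The Mecke equation and (5) therefore give
$$P_c^*=\sum_{i=1}^Kc_i\,\mathbb E\int_{\beta_iI}^\infty e^{-bt^{-\delta}}\,\delta t^{-\delta-1}\,dt
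=\sum_{i=1}^K\frac{c_i}{b}\Big(1-\mathbb E\,e^{-b\beta_i^{-\delta}Y}\Big)
=\sum_{i=1}^K\frac{c_i}{b}\Big(1-E_\delta\big(-b\beta_i^{-\delta}/\eta\big)\Big),$$
where $E_\delta(u)=\sum_{m\ge0}u^m/\Gamma(1+m\delta)$ is the Mittag-Leffler function.

## References

[1] H. S. Dhillon, R. K. Ganti and J. G. Andrews, Load-aware modeling and analysis of heterogeneous cellular networks, *IEEE Trans. Wireless Commun.* 12 (2013). arXiv:1204.1091. Conference version: Load-aware heterogeneous cellular networks: modeling and SIR distribution, *IEEE Globecom*, 2012.

[2] H. S. Dhillon, R. K. Ganti, F. Baccelli and J. G. Andrews, Modeling and analysis of K-tier downlink heterogeneous cellular networks, *IEEE J. Sel. Areas Commun.* 30 (2012). arXiv:1103.2177.

[3] B. Błaszczyszyn and H. P. Keeler, Studying the SINR process of the typical user in Poisson networks by using its factorial moment measures, *IEEE Trans. Inf. Theory* 61 (2015). arXiv:1401.4005.

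[4] P. Madhusudhanan, J. G. Restrepo, Y. Liu and T. X Brown, Analysis of downlink connectivity models in a heterogeneous cellular network via stochastic geometry, *IEEE Trans. Wireless Commun.* 15 (2016).

[5] H. P. Keeler and B. Błaszczyszyn, SINR in wireless networks and the two-parameter Poisson–Dirichlet process, *IEEE Wireless Commun. Lett.* 3 (2014). arXiv:1406.1957.

[6] M. Perman, J. Pitman and M. Yor, Size-biased sampling of Poisson point processes and excursions, *Probab. Theory Related Fields* 92 (1992), 21–39.

[7] J. Pitman and M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997), 855–900.

[8] K. Handa, The two-parameter Poisson–Dirichlet point process, *Bernoulli* 15 (2009). arXiv:0705.3496.

[9] J. Pitman, Poisson–Kingman partitions, Technical Report 625, Department of Statistics, University of California, Berkeley, 2002. arXiv:math/0210396.

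[10] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[11] *NIST Digital Library of Mathematical Functions*, §8.17, https://dlmf.nist.gov/8.17.
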